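# Smith–Treumann localization and Steinberg quotients in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Sobaje compared the spherical and Iwahori–Whittaker Smith–Treumann localizations, for parity sheaves in good characteristic. We prove the comparison for all primes, all complexes and all higher Steinberg modules. We show that their stalk formula for Steinberg quotients holds for all weights exactly when the characteristic is good. We then give a replacement valid for every prime, and lift it to an equivalence of categories.

## 1. Introduction

### 1.1 Notation

We follow the source paper [AS]. Let $p$ be **any** prime and $\mathbb F$ an algebraically closed field of characteristic $\ell\ne0,p$. Let $k$ be a finite field of characteristic $p$ containing a primitive $\ell$-th root of unity. Put $\mathbb O=W(k)$ and $\mathbb K=\mathbb O[1/p]$, and let $\Lambda$ denote any of $k,\mathbb O,\mathbb K$. Coefficients are $k$ unless indicated. Enlarging $k$ changes no characters or stalk dimensions, and §3 applies verbatim to the algebraically closed coefficients of [AS].

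Let $G$ be split reductive over $k$, with weights $X$, dominant weights $X^+$ and strictly dominant weights $X^{++}$. As in [AS], assume that some $\varsigma\in X$ pairs to $1$ with every simple coroot. Put $d(\mu)=\langle\mu,2\check\rho\rangle$. Write $V(\lambda)$ for the Weyl module, $\chi(\lambda)$ for its character, and $T(\lambda)$ for the indecomposable tilting module. Put $\mathrm{St}_r=V((p^r-1)\varsigma)$ and $\mathrm{St}=\mathrm{St}_1$. The *Steinberg quotient* is
$$t(\lambda)=\operatorname{ch}T(\lambda+(p-1)\varsigma)/\operatorname{ch}\mathrm{St}\qquad(\lambda\in X^+).$$

Let $L\supset L^+$ be the loop and arc groups of the dual group $\check G$ over $\mathbb F$. Let $L_p\supset L_p^+$ be the same groups in the variable $z^p$. Put
$$\mathrm{Gr}=L/L^+,\qquad \mathrm{Gr}_p=L_p/L_p^+,\qquad Y=\mathrm{Gr}^\varpi,\qquad x_\mu=z^\mu L^+,$$
where $\varpi=\mu_p$ acts by loop rotation. The $L_p^+$-orbit of $x_\mu$ is $Y_\mu$.

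A complex is *spherical* if its cohomology sheaves are constant along the orbits of the relevant arc group. "IW" means Iwahori–Whittaker. Both conditions define full triangulated subcategories. Write $\mathcal S(V)$ for the Satake sheaf of a $G$-module $V$. For $\eta\in X^{++}$, let $\Delta_\eta=j_{\eta!}\mathcal L[d(\eta)]$ be the standard IW sheaf of the Iwahori orbit $\mathrm{Gr}^+_\eta$.

For $\nu\in pX$, let $D_\nu$ denote the derived category equivariant for the action $t\cdot x=\nu(t)\operatorname{rot}_t(x)$ of $\mathbb G_m$. The action of $\varpi$ is independent of $\nu$. An object of $D_\nu(Y)$ is *perfect* if its stalks are perfect complexes of $k[\varpi]$-modules. Let $Q:D_\nu(Y)\to\mathrm{Sm}_\nu(Y)$ be the quotient by perfect objects, and put $\mathrm{Psm}_\nu(\mathcal F)=Q(\mathcal F|_Y)$.

Let $\mathcal E_\lambda(\Lambda)$ be the indecomposable even spherical complex supported on $\overline{Y_\lambda}$ that restricts to $\Lambda$, in degree $0$, on $Y_\lambda$. For spherical $\mathcal E$ on $Y$, put
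$$\operatorname{ch}\mathcal E=\sum_{\mu\in X}\operatorname{eu}(\mathcal E_{x_\mu})\,e^\mu\in\mathbb Z[X]^W,$$
where $\operatorname{eu}$ is the Euler characteristic. For even complexes this records total stalk ranks.

### 1.2 Best previous results

For **good** $p$, Achar and Sobaje prove the following.

* On equivariant **parity** sheaves, convolution with the Steinberg sheaf intertwines the localizations of Leslie–Lonergan and Riche–Williamson [AS, Theorems 1.1 and 7.5].
* One has $t(\lambda)=\operatorname{ch}\mathcal E_\lambda(k)$ [AS, Theorem 1.2].

They use the perversity of spherical parity sheaves in good characteristic [MR] and an indecomposability theorem from [RW2]. One of the functors in their comparison is constructed only on parity objects, and only for non-torsion primes.

For all $p$, tilting modules have an IW description [BGMRR, RW1], and Sobaje proved that the coefficients of $t(\lambda)$ are monotone (see [AS, Theorem 7.7]). I know of no later work that removes the hypotheses of [AS], though I could not search the literature.

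### 1.3 New results

**Theorem A.** *Let $p$ be any prime.*

1. *For $\nu\in pX^{++}$ there are triangulated functors $\Phi_\nu:D_\nu(\mathrm{Gr})\to D_0(\mathrm{Gr})$ and $\Phi^\varpi_\nu:\mathrm{Sm}_\nu(Y)\to\mathrm{Sm}_0(Y)$ with*
$$\mathrm{Psm}_0\circ\Phi_\nu\cong\Phi_\nu^\varpi\circ\mathrm{Psm}_\nu .$$
*They send spherical objects to IW objects. On arc-group-equivariant objects they are convolution with $j_{\nu!}\mathcal L$ and with its restriction to $\mathrm{Gr}_p$, respectively.*

2. *For all $r\ge1$, naturally in $\mathcal F\in D^b_{\mathbb G_m\ltimes L^+}(\mathrm{Gr})$,*
$$\mathrm{Psm}_0\big(\Delta_\varsigma\star\mathcal S(\mathrm{St}_r)\star\mathcal F\big)\cong\Phi^\varpi_{p^r\varsigma}\,\mathrm{Psm}_{p^r\varsigma}(\mathcal F)[d(p^r\varsigma)].$$

3. *Let $M$ be any finite-dimensional $G$-module and put $\mathcal A=\Delta_\varsigma\star\mathcal S(\mathrm{St}\otimes M^{(1)})$. Naturally in the same $\mathcal F$,*
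$$\mathrm{Psm}_0(\mathcal A\star\mathcal F)\cong Q(\mathcal A|_{\mathrm{Gr}_p}\star\mathcal F|_Y).$$

Up to normalization of shifts, the main theorem of [AS] is part 2 with $r=1$, $p$ good and $\mathcal F$ parity.

To extend the stalk formula, we change the integral structure on morphisms. Call the following smooth proper $L_p$-equivariant maps *elementary*:

* the projections $q_P:L_p/I_p\to L_p/P$, where $I_p$ is the standard Iwahori subgroup and $P$ is a standard parahoric;
* the orbit maps $\gamma_\xi:L_p/P_\xi\to Y$ recalled in (F3) below.

A *Bott–Samelson functor* is a finite direct sum of even shifts of composites of functors $q^*$ and $q_*$, with $q$ elementary. We trivialize Tate twists. Then the right adjoint $F^R$ of such a functor $F$ is again one.

Let $\delta_\Lambda$ be the skyscraper at the base point of $\mathrm{Gr}_p$, and let $F,F'$ be Bott–Samelson functors from $\mathrm{Gr}_p$ to $Y$. A morphism $f:F\delta_{\mathbb K}\to F'\delta_{\mathbb K}$ has an adjoint $f^\sharp:\delta_{\mathbb K}\to F^RF'\delta_{\mathbb K}$.

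**Definition.** The morphism $f$ is *weakly integral* if ${}^pH^0(f^\sharp)$ comes from a morphism $\delta_{\mathbb O}\to{}^pH^0(F^RF'\delta_{\mathbb O})$.

Here ${}^pH^0$ is perverse cohomology. The definition involves only spherical sheaves. Every morphism defined over $\mathbb O$ is weakly integral.

**Theorem B.** *Let $p$ be any prime. The complexes $F\delta_{\mathbb K}$, indexed by $F$, form an $\mathbb O$-linear category under weakly integral morphisms. Its idempotent completion $\mathcal C$ is Krull–Schmidt.*

1. *Up to even shift, the indecomposables of $\mathcal C$ are objects $\mathcal T_\lambda$, for $\lambda\in X^+$. The underlying complex of $\mathcal T_\lambda$ is even, spherical and supported on $\overline{Y_\lambda}$, and it restricts to $\mathbb K$ on $Y_\lambda$. Moreover*
$$\boxed{\,t(\lambda)=\operatorname{ch}\mathcal T_\lambda\,}.$$

2. *There are isomorphisms, compatible with composition,*
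$$\bigoplus_n k\otimes_{\mathbb O}\operatorname{Hom}_{\mathcal C}(\mathcal T_\lambda,\mathcal T_\mu[2n])\cong\operatorname{Hom}_G\big(T(\lambda+(p-1)\varsigma),T(\mu+(p-1)\varsigma)\big).$$
*Thus $\mathcal C$, reduced mod $p$ and with its grading forgotten, is equivalent to the category of tilting modules that are projective over the Frobenius kernel $G_1$.*

3. *The complex $\mathbb K\otimes\mathcal E_\lambda(\mathbb O)$ is the direct sum of $\mathcal T_\lambda$ and even shifts of various $\mathcal T_\mu$ with $\mu<\lambda$. Hence*
$$\operatorname{ch}\mathcal E_\lambda(k)\in t(\lambda)+\sum_{\mu<\lambda}\mathbb Z_{\ge0}\,t(\mu).$$

**Theorem C.** *The equality $t(\lambda)=\operatorname{ch}\mathcal E_\lambda(k)$ holds for all $\lambda\in X^+$ if and only if $p$ is good for $G$.*

So for good $p$ we have $\mathcal T_\lambda\cong\mathbb K\otimes\mathcal E_\lambda(\mathbb O)$, and Theorem B(1) recovers [AS, Theorem 1.2]. At every bad prime a modification is necessary. Theorem B(2) goes beyond [AS] even for good $p$.

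## 2. Results used

None of the following restricts $p$.

**(F1)** [MV]. Spherical perverse $\Lambda$-sheaves on $\mathrm{Gr}$ are automatically $\mathbb G_m\ltimes L^+$-equivariant. If $S_\mu$ is the semi-infinite orbit through $x_\mu$, then $H_c^\bullet(S_\mu,\mathcal S(V))$ is the weight space $V_\mu$, placed in degree $d(\mu)$.

**(F2)** [BGMRR, Theorem 3.9 and §4]. For each $\Lambda$, the sheaf $\Delta_\varsigma$ is clean, and $\Delta_\varsigma\star(-)$ is an equivalence from spherical to IW perverse sheaves on $\mathrm{Gr}$. It sends $\mathcal S(V(\lambda))$ to $\Delta_{\lambda+\varsigma}$. Over a field, indecomposable IW parity complexes on $\mathrm{Gr}$ are shifts of tilting perverse sheaves.

**(F3)** [RW1, §4], [AS, §4.10]. Let $\xi\in X$ satisfy $0\le\langle\xi,\check\alpha\rangle\le p$ for all positive coroots. A standard parahoric $P_\xi$ fixes $x_\xi$, and the orbit map $\gamma_\xi:L_p/P_\xi\to Y$ maps each component isomorphically onto a component. The identity components give each component of $Y$ exactly once. The fibres of $\gamma_\xi$ are finite, since $\xi$ has finite stabilizer in $W\ltimes pX$.

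The subspace $\mathrm{Gr}_p$ is a union of components of $Y$. Spherical and Iwahori orbits in $Y$ are the intersections of $Y$ with the corresponding orbits in $\mathrm{Gr}$. The Iwahori orbit of $x_\eta$ supports a nonzero IW local system exactly when $\eta\in X^{++}$.

**(F4)** [JMW, §2]. In the spherical and IW settings, even complexes form Krull–Schmidt categories. Over $\mathbb O$, "even" includes freeness of stalks and costalks. An indecomposable is supported on one orbit closure, has rank one on that orbit, and is determined by the orbit up to even shift. Hom modules between even $\mathbb O$-complexes are free of finite rank and commute with extension of scalars. Reduction to $k$ preserves indecomposability.

**(F5)** [RW1, §3], [AS, Lemmas A.2 and A.5]. On $\mathbb G_m$-varieties with trivial $\varpi$-action, perfect complexes are preserved by $f^*$, by $f_!$, and by tensoring with any complex. A perfect object of $D^b_{\mathbb G_m}(\mathrm{pt})$ has finite-dimensional total equivariant cohomology.

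For an IW complex $\mathcal W$ on $Y$, put
$$\operatorname{ch}^{\rm IW}\mathcal W=\sum_{\eta\in X^{++}}\operatorname{eu}(\mathcal W_{x_\eta})\,\chi(\eta-\varsigma).$$

**(F6)** [RW1, §§7–8]. The category of even IW $k$-complexes on $Y$, with morphism spaces $\bigoplus_n\operatorname{Hom}(\mathcal W,\mathcal W'[2n])$, is equivalent to the category of tilting $G$-modules. The indecomposable $\mathcal W_\eta$ attached to $\eta\in X^{++}$ corresponds to $T(\eta-\varsigma)$, and
$$\operatorname{ch}^{\rm IW}\mathcal W_\eta=\operatorname{ch}T(\eta-\varsigma).$$
These statements are componentwise, so the case of adjoint $\check G$ implies the general case.

## 3. Proof of Theorem A

We use the principle, due to Treumann [Tr], that localization commutes with direct image. Feng [Fe] also applies it to convolution, in the setting of base change.

**Lemma 1.** *Let $f:Z\to Z'$ be an equivariant map of quasi-projective $\mathbb G_m$-varieties, and let $\mathcal K\in D^b_{\mathbb G_m}(Z)$. The restriction map*
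$$(f_!\mathcal K)|_{Z'^\varpi}\longrightarrow f^\varpi_!(\mathcal K|_{Z^\varpi})$$
*has perfect cone.*

*Proof.* Put $U=f^{-1}(Z'^\varpi)\smallsetminus Z^\varpi$. By base change and the open–closed triangle, the cone is a shift of $(f|_U)_!(\mathcal K|_U)$.

The group $\varpi$ has prime order, so it acts freely on $U$. Factor $f|_U$ as
$$U\xrightarrow{\pi}U/\varpi\longrightarrow Z'^\varpi.$$
The stalks of $\pi_!(\mathcal K|_U)$ are induced from the trivial subgroup, so they are perfect. Now apply (F5). ∎

On ind-varieties we apply the lemma to finite-dimensional stable subvarieties containing the supports.

**Construction of the functors.** Order the positive roots $\check\alpha$ of $\check G$ by height. For $\nu\in pX^{++}$ put
$$N_\nu=\Big\{\prod_{\check\alpha>0}u_{\check\alpha}(f_{\check\alpha})\ :\ f_{\check\alpha}\in\mathbb F[z],\ \deg f_{\check\alpha}<\langle\nu,\check\alpha\rangle\Big\}.$$
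The map $u\mapsto ux_\nu$ is the usual isomorphism $N_\nu\cong\mathrm{Gr}_\nu^+$, so we regard $\mathcal L$ as a sheaf on $N_\nu$. Loop rotation preserves $N_\nu$. The fixed locus $N_\nu^\varpi$ is given by $f_{\check\alpha}\in\mathbb F[z^p]$, so it is the analogous subvariety of $L_p$.

Define
$$a:N_\nu\times\mathrm{Gr}\to\mathrm{Gr},\qquad a(u,x)=uz^\nu x.$$
Since $\operatorname{rot}_t(z^\nu)=z^\nu\nu(t)$, we have
$$\operatorname{rot}_t(a(u,x))=a\big(\operatorname{rot}_tu,\ \nu(t)\operatorname{rot}_tx\big).\tag{1}$$
So $a$ is equivariant for the $\nu$-twisted action on the source copy of $\mathrm{Gr}$ and the untwisted action on the target. Because $\nu\in pX$, its map on fixed loci is $a^\varpi:N_\nu^\varpi\times Y\to Y$. Set
$$\Phi_\nu\mathcal F=a_!(\mathcal L\boxtimes\mathcal F),\qquad
\Phi_\nu^\varpi\mathcal G=a^\varpi_!(\mathcal L|_{N_\nu^\varpi}\boxtimes\mathcal G).\tag{2}$$
By (F5), the second functor descends to Smith categories.

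**Part 1.** Lemma 1, applied to $a$ and $\mathcal L\boxtimes\mathcal F$, gives the natural isomorphism.

The map $(u,x)\mapsto[uz^\nu,x]$ identifies $N_\nu\times\mathrm{Gr}$ with the part of $L\times^{L^+}\mathrm{Gr}$ over $\mathrm{Gr}_\nu^+$. It is equivariant by the computation in (1), and it identifies $a$ with the multiplication map. For $\mathbb G_m\ltimes L^+$-equivariant $\mathcal F$, it identifies $\mathcal L\boxtimes\mathcal F$ with the twisted product. Hence $\Phi_\nu\mathcal F\cong j_{\nu!}\mathcal L\star\mathcal F$, and this object is IW.

The spherical category is generated under shifts and cones by extensions by zero of constant sheaves on orbits. These are equivariant, so $\Phi_\nu$ sends every spherical object to an IW object. The same arguments apply to $\Phi_\nu^\varpi$.

**Part 2.** By (F2), $\Delta_\varsigma\star\mathcal S(\mathrm{St}_r)\cong\Delta_{p^r\varsigma}$. This isomorphism is $\mathbb G_m$-equivariant, since both sides are perverse and $\mathbb G_m$ is connected. Apply part 1 with $\nu=p^r\varsigma$.

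**Part 3.** We first show that $\mathcal A|_{Y\smallsetminus\mathrm{Gr}_p}$ is perfect. If $M=V(\lambda)$, then $\mathrm{St}\otimes M^{(1)}\cong V((p-1)\varsigma+p\lambda)$ by [Ja, II.3.19]. In that case $\mathcal A=\Delta_{p(\lambda+\varsigma)}$, and the restriction is zero. The functor $M\mapsto\mathcal A$ is exact, and perfectness satisfies two-out-of-three. The claim follows for simple modules by induction on the highest weight, and then for all $M$.

Projection and multiplication identify $L\times^{L^+}\mathrm{Gr}$ equivariantly with $\mathrm{Gr}\times\mathrm{Gr}$. By Lemma 1, $\mathrm{Psm}_0(\mathcal A\star\mathcal F)$ is represented by the direct image of $(\mathcal A\,\widetilde\boxtimes\,\mathcal F)|_{Y\times Y}$.

The open and closed piece $\mathrm{Gr}_p\times Y=L_p\times^{L_p^+}Y$ contributes $\mathcal A|_{\mathrm{Gr}_p}\star\mathcal F|_Y$. On its complement, the pullback of $\mathcal A$ is a perfect tensor factor. That contribution is therefore perfect by (F5). ∎

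**Comparison with [AS].** Their right-hand functor is the unique descent of convolution from equivariant parity sheaves [AS, Lemmas 5.5 and 5.6]. By part 1, $\Phi^\varpi_{p\varsigma}$ restricts to such a descent. For good $p$, their Steinberg parity sheaf is $\mathcal S(\mathrm{St})$. So Theorem A contains their theorem.

## 4. Characters and morphisms

From now on, categories are non-equivariant unless stated otherwise. Write $\Phi$ for the second formula in (2), with $\nu=p\varsigma$. It makes sense for every $\Lambda$, on $Y$ and on each $L_p/P$. It commutes with extension of scalars and sends spherical objects to IW objects.

Under $\mathrm{Gr}_p\cong\mathrm{Gr}$, the functor $\Phi[d(\varsigma)]$ agrees with $\Delta_\varsigma\star(-)$ on equivariant objects. By (F1) and (F2):

$(*)$ *On $\mathrm{Gr}_p$, the functor $\Phi[d(\varsigma)]$ from spherical to IW complexes is t-exact and is an equivalence on hearts. The complex $\Phi\delta_\Lambda$ is even.*

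**Lemma 2.** *For every spherical complex $\mathcal E$ on $Y$,*
$$\operatorname{ch}^{\rm IW}\Phi\mathcal E=\operatorname{ch}\mathrm{St}\cdot\operatorname{ch}\mathcal E.$$

*Proof.* Both sides are additive in triangles. Extensions by zero of constant sheaves on orbits generate the spherical category and are defined over $\mathbb O$. So it suffices to treat $\Lambda=k$. These generators also show that $\operatorname{ch}$ identifies the Grothendieck group with $\mathbb Z[X]^W$.

Let $\mathcal P=\mathcal S(V(\lambda))$. By counting torus-fixed points, the intersection of $S_\mu$ with a spherical orbit has Euler characteristic $1$ if the orbit contains $x_\mu$, and $0$ otherwise. Thus $\operatorname{eu}(\mathcal P_{x_\mu})=\operatorname{eu}H_c^\bullet(S_\mu,\mathcal P)$. By (F1),
$$\operatorname{ch}(\mathcal P|_Y)=(-1)^{d(\lambda)}\chi(\lambda).$$
These classes span the Grothendieck group, so we may take $\mathcal E=\mathcal P|_Y$.

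A perfect object of $D^b_{\mathbb G_m}(\mathrm{pt})$ has Euler characteristic zero. This follows from (F5) and the Gysin triangle $R\Gamma_{\mathbb G_m}[-2]\to R\Gamma_{\mathbb G_m}\to R\Gamma$. By Theorem A, the stalks of $\Phi(\mathcal P|_Y)$ and $\Phi_{p\varsigma}\mathcal P$ at each $x_\eta$ therefore have the same Euler characteristic.

Write $\operatorname{ch}\mathrm{St}\cdot\chi(\lambda)=\sum_\eta c_\eta\chi(\eta-\varsigma)$. By (F2), the class of $\Phi_{p\varsigma}\mathcal P[d(p\varsigma)]$ is $\sum_\eta c_\eta[\Delta_\eta]$. So the Euler characteristic in question is
$$(-1)^{d(\eta)-d(p\varsigma)}c_\eta=(-1)^{d(\lambda)}c_\eta .$$
The equality holds because $c_\eta\neq0$ forces $\eta-p\varsigma-\lambda$ to lie in the root lattice. ∎

**Lemma 3.** *The following hold for every $\Lambda$.*

1. *Bott–Samelson functors preserve even spherical complexes and even IW complexes.*
2. *For each Bott–Samelson functor $F$ there is an isomorphism $F\Phi\cong\Phi F$ whose mate $\Phi F^R\to F^R\Phi$ is also an isomorphism.*
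3. *Each $\mathcal E_\lambda(\Lambda)$ is a summand of some $F\delta_\Lambda$.*
4. *$\Phi$ sends even spherical complexes on $Y$ to even complexes.*

*Proof.* (1) Sphericity is preserved because equivariant objects generate the spherical category. Smooth pullback preserves evenness.

A $*$-even complex is an iterated extension of even shifts of objects $j_{O!}\mathcal L_O$. Here $O$ is an Iwahori orbit and $\mathcal L_O$ is its constant or IW rank-one local system. An elementary map $q$ restricts to an affine-space fibration $O\to O'$. So $q_!j_{O!}\mathcal L_O$ is an even shift of $j_{O'!}\mathcal L_{O'}$, except that it is zero in the IW case when $O'$ supports no IW local system. Hence $q_*=q_!$ preserves $*$-evenness. Verdier duality gives the same for $!$-evenness.

(2) An elementary map $q$ is $L_p$-equivariant, so the square formed by $q$, $\mathrm{id}\times q$ and the two action maps is cartesian. Base change and the projection formula show that $\Phi$ commutes with $q^*$ and $q_!$. The mates are the exchange maps for $q_*$ and $q^!$. They are invertible because $q$ is proper and smooth, respectively. Mates are compatible with composition.

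(3) Identify the component containing $Y_\lambda$ with the identity component of some $L_p/P_\xi$. The longest element of the corresponding double coset is $w_0s_1\cdots s_n$, with lengths adding. Here $w_0$ is the longest element of $W$ and the $s_i$ are affine simple reflections. Put
$$F=\gamma_{\xi*}\,q_{P_\xi*}\,(q_{s_n}^*q_{s_n*})\cdots(q_{s_1}^*q_{s_1*})\,q_{L_p^+}^*.$$
Then $F\delta$ is the direct image of the constant sheaf under a proper map with image $\overline{Y_\lambda}$. It is even and spherical, with nonzero $\mathcal H^0$ on $Y_\lambda$. Apply (F4).

(4) The complex $\Phi F\delta\cong F\Phi\delta$ is even by $(*)$ and (1). Now use (3). ∎

The next lemma is the key step. The reduction to the affine Grassmannian by adjunction is an idea from [RW2].

**Lemma 4.** *Let $F,F'$ be Bott–Samelson functors from $\mathrm{Gr}_p$ to $Y$, and put $\mathcal A_\Lambda=F^RF'\delta_\Lambda$. There is an isomorphism*
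$$\theta_\Lambda:\operatorname{Hom}(\Phi F\delta_\Lambda,\Phi F'\delta_\Lambda)\xrightarrow{\sim}\operatorname{Hom}(\delta_\Lambda,{}^pH^0\mathcal A_\Lambda),$$
*compatible with $\mathbb O\to\mathbb K$, such that $\theta_\Lambda(\Phi f)={}^pH^0(f^\sharp)$.*

*In particular, if $\mathcal A_\Lambda$ is a sum of shifted perverse sheaves, then every morphism $\Phi F\delta_\Lambda\to\Phi F'\delta_\Lambda$ has the form $\Phi f$.*

*Proof.* By Lemma 3(2), adjunction gives an isomorphism
$$\operatorname{Hom}(\Phi F\delta,\Phi F'\delta)\cong\operatorname{Hom}(\Phi\delta,\Phi\mathcal A)$$
that sends $\Phi f$ to $\Phi(f^\sharp)$. Put $\Delta=\Phi\delta[d(\varsigma)]$ and $\mathcal X=\Phi\mathcal A[d(\varsigma)]$. By Lemma 3, $\mathcal X$ is an IW parity complex on $\mathrm{Gr}_p$.

We can write $\mathcal X\cong\bigoplus_n\mathcal P_n[-n]$, where the $*$- and $!$-restrictions of each $\mathcal P_n$ to each orbit $O$ are free and concentrated in degree $-\dim O$. Over a field this is (F2). Over $\mathbb O$ it follows by reducing each indecomposable summand to $k$ and using (F4).

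Each $\mathcal P_n$ is thus perverse, and $\operatorname{Hom}(\Delta,\mathcal P_n[m])=0$ for $m\ne0$. So
$${}^pH^0:\operatorname{Hom}(\Delta,\mathcal X)\to\operatorname{Hom}(\Delta,{}^pH^0\mathcal X)$$
is bijective. By $(*)$, its target is $\operatorname{Hom}(\delta,{}^pH^0\mathcal A)$. This defines $\theta_\Lambda$ and gives the stated formula. Every step commutes with the t-exact functor $\mathbb K\otimes_{\mathbb O}(-)$.

Finally, if $\mathcal A$ is a sum of shifted perverse sheaves, every map $\delta\to{}^pH^0\mathcal A$ lifts to a map $\delta\to\mathcal A$. ∎

## 5. Proof of Theorem B

**The category.** By Lemma 4, $f$ is weakly integral exactly when $\Phi f$ lies in the lattice
$$\operatorname{Hom}(\Phi F\delta_{\mathbb O},\Phi F'\delta_{\mathbb O})\subset\operatorname{Hom}(\Phi F\delta_{\mathbb K},\Phi F'\delta_{\mathbb K}).$$
So weakly integral morphisms form an $\mathbb O$-linear category.

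By the decomposition theorem, $\mathcal A_{\mathbb K}$ is a sum of shifted perverse sheaves. Lemma 4 then shows that every element of the lattice has the form $\Phi f$. Passing to idempotent completions, we obtain a **full** functor
$$\overline\Phi:\mathcal C\to\{\text{even IW }\mathbb O\text{-complexes on }Y\}.$$
Each $\mathcal T\in\mathcal C$ has an underlying even spherical $\mathbb K$-complex, namely the image of its defining idempotent. We have $\mathbb K\otimes\overline\Phi\mathcal T=\Phi\mathcal T$. The kernel of $\overline\Phi$ on any Hom module equals the kernel of $\Phi$ over $\mathbb K$. In particular, it is a $\mathbb K$-vector space.

On endomorphisms of $\mathcal T$, this kernel is an ideal in the finite-dimensional endomorphism algebra of the underlying complex. It contains no nonzero idempotent, because by Lemma 2 the functor $\Phi$ kills no nonzero even complex. Hence the ideal is nilpotent.

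Thus $\operatorname{End}_{\mathcal C}(\mathcal T)$ is a nilpotent extension of a finite $\mathbb O$-algebra, and so it is semiperfect. It follows that $\mathcal C$ is Krull–Schmidt. It also follows that $\overline\Phi$ preserves indecomposability and is injective on isomorphism classes.

**Part 1.** Let $\mathcal T$ be indecomposable. By (F4), $k\otimes\overline\Phi\mathcal T$ is an even shift of some $\mathcal W_\eta$, and $\eta$ determines $\mathcal T$ up to even shift. Lemma 2 and (F6) give
$$\operatorname{ch}\mathrm{St}\cdot\operatorname{ch}\mathcal T=\operatorname{ch}T(\eta-\varsigma).$$
Let $\lambda$ be a maximal weight of $\operatorname{ch}\mathcal T$. It is dominant by $W$-invariance, and $\lambda+(p-1)\varsigma$ is a maximal weight of the product. Therefore
$$\eta=\lambda+p\varsigma,\qquad\operatorname{ch}\mathcal T=t(\lambda).\tag{3}$$

It remains to show that every $\lambda\in X^+$ occurs. By Lemma 3(3), $\mathcal E_\lambda(\mathbb O)$ is cut out of some $F\delta_{\mathbb O}$ by an idempotent. This idempotent is weakly integral, so $\mathbb K\otimes\mathcal E_\lambda(\mathbb O)$ underlies an object of $\mathcal C$. Decompose that object into indecomposables.

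All summands are supported on $\overline{Y_\lambda}$, so their characters involve only weights $\le\lambda$. Exactly one summand is nonzero on $Y_\lambda$, and it restricts to $\mathbb K$ there. Call it $\mathcal T_\lambda$. By (3), its character is $t(\lambda)$.

**Part 3.** The other summands in this decomposition have highest weights $\mu<\lambda$. By part 1 they are even shifts of the $\mathcal T_\mu$. The character statement follows because $\mathcal E_\lambda(\mathbb O)$ has free stalks and reduces to $\mathcal E_\lambda(k)$.

**Part 2.** The map $\operatorname{Hom}_{\mathcal C}(\mathcal T,\mathcal T')\to\operatorname{Hom}(\overline\Phi\mathcal T,\overline\Phi\mathcal T')$ is surjective, and its kernel is a $\mathbb K$-vector space. It therefore becomes an isomorphism after applying $k\otimes_{\mathbb O}(-)$. By (F4),
$$k\otimes\operatorname{Hom}_{\mathcal C}(\mathcal T,\mathcal T')\cong\operatorname{Hom}(k\otimes\overline\Phi\mathcal T,\ k\otimes\overline\Phi\mathcal T'),$$
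compatibly with composition. Sum over even shifts, and apply (3) and (F6). ∎

As an application, we obtain a graded form of Sobaje's monotonicity for every prime. Put
$$b_{\mu\lambda}(q)=\sum_i\dim H^{2i}\big((\mathcal T_\lambda)_{x_\mu}\big)\,q^i,$$
so that $b_{\mu\lambda}(1)$ is the coefficient of $e^\mu$ in $t(\lambda)$.

**Corollary.** *For every $p$, if $Y_\mu\subset\overline{Y_{\mu'}}$, then $b_{\mu\lambda}(q)-b_{\mu'\lambda}(q)$ has nonnegative coefficients.*

*Proof.* By the decomposition theorem, the underlying complex of $\mathcal T_\lambda$ is a sum of shifted intersection complexes of Schubert varieties. Each satisfies the inequality, by the monotonicity of Kazhdan–Lusztig polynomials due to Irving and Braden–MacPherson [BM]. ∎

## 6. Proof of Theorem C

Consider the following property.

**(P)** Every indecomposable spherical parity $k$-complex on $\mathrm{Gr}$ is a shifted perverse sheaf.

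### 6.1 The formula holds for all weights if and only if (P) holds

By Lemmas 2 and 3 and (F6), we have $\operatorname{ch}\mathcal E_\lambda(k)=t(\lambda)$ exactly when $\Phi\mathcal E_\lambda(k)$ is indecomposable.

Suppose (P) holds. By Lemma 4, $\Phi$ is full on the objects $F\delta_k$, and hence on their summands. So $\operatorname{End}(\Phi\mathcal E_\lambda(k))$ is a nonzero quotient of a local ring, and is local.

Conversely, up to shift the $\mathcal E_{p\nu}(k)$ are the indecomposable spherical parity complexes on $\mathrm{Gr}_p\cong\mathrm{Gr}$. If $\Phi\mathcal E_{p\nu}(k)$ is indecomposable, it is a shifted perverse sheaf by (F2). By $(*)$, so is $\mathcal E_{p\nu}(k)$.

Property (P) holds for good $p$ by [MR, Corollary 1.6]. It remains to disprove it for every b)ad $p$.

### 6.2 Reduction to two cases

The graded stalks of parity sheaves are given by the $p$-canonical basis in both the étale and complex settings [RW3, Part III]. So we may work over $\mathbb C$. Passing to a factor of the identity component of $\mathrm{Gr}$, we may take $\check G$ almost simple and simply connected.

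The smallest nontrivial spherical Schubert variety has the singularity of the minimal nilpotent orbit closure. By [JMW, §4.3], based on Juteau's computation [Ju], its parity sheaf is not perverse in these cases:

| Type | $B_n,C_n,D_n,F_4$ | $G_2$ | $E_6,E_7$ | $E_8$ |
|---|---|---|---|---|
| $p$ | $2$ | $3$ | $2,3$ | $2,3,5$ |

This leaves $G_2$ with $p=2$ and $F_4$ with $p=3$. For these we need a special case of an argument of Ginzburg, adapted to parity sheaves by Achar and Rider. We include the proof to show that it has no restriction on $p$.

**Lemma 5.** *Let $\mathcal P$ be an Iwahori-constructible parity complex on $\mathrm{Gr}$. If $v\in H^\bullet(\mathrm{Gr},\mathcal P)$ is killed by $H^{>0}(\mathrm{Gr},k)$, then $v$ comes from the costalk $H^\bullet_{x_0}(\mathcal P)$.*

*Proof.* We first show that $H_x^\bullet(\mathcal P)\to H^\bullet(\mathrm{Gr},\mathcal P)$ is injective for every torus-fixed point $x$. It suffices to treat $\mathcal P=\pi_*k$ for a Bott–Samelson variety $\pi:Z\to\mathrm{Gr}$. By Poincaré duality, the map is then $H_\bullet(\pi^{-1}x)\to H_\bullet(Z)$.

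Choose a generic cocharacter of $\check T\times\mathbb G_m$ for which $x$ is repelling. Then $\pi^{-1}x$ is a closed union of attracting cells in the Białynicki-Birula paving of $Z$. This proves injectivity.

Now order the Schubert cells as $C_0=\{x_0\},C_1,\dots$ so that each $Z_n=\bigcup_{m\le n}C_m$ is closed. Choose $n$ minimal such that $v$ lifts to $H^\bullet_{Z_n}(\mathcal P)$. Suppose $n>0$, and let $j$ be the inclusion of $C_n$. By minimality, the lift has a nonzero restriction $\bar v\in H^\bullet(C_n,j^!\mathcal P)$.

Let $u$ generate $H_c^{2\dim C_n}(C_n,k)$. Its image in $H^\bullet(Z_n,k)$ extends to a class $\tilde u\in H^{>0}(\mathrm{Gr},k)$. The product $\tilde uv$ is the image of
$$u\bar v\in H_c^\bullet(C_n,j^!\mathcal P)\cong H_x^\bullet(\mathcal P),$$
where $x$ is the fixed point of $C_n$. Since $j^!\mathcal P$ is a constant complex, $u\bar v\neq0$. By injectivity $\tilde uv\neq0$, a contradiction. ∎

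### 6.3 The two remaining cases

Let $(G,p)$ be $(G_2,2)$ or $(F_4,3)$, and let $\alpha_0$ be the highest root of $G$. In both cases the Weyl module $V(\alpha_0)=\mathfrak g$ is simple. Suppose that the self-dual indecomposable parity sheaf $\mathcal P$ on $\overline{\mathrm{Gr}_{\alpha_0}}$ is perverse.

The canonical map from the standard to the costandard perverse sheaf is an isomorphism, and it factors through $\mathcal P$. So $\mathcal S(\mathfrak g)$ is a summand of $\mathcal P$, and therefore $\mathcal P=\mathcal S(\mathfrak g)$.

The integral lift of $\mathcal P$ has free global cohomology of rank $\dim\mathfrak g$. Its generic fibre is semisimple and contains $\mathrm{IC}_{\alpha_0}(\mathbb K)$, whose cohomology already has that dimension. So the generic fibre equals $\mathrm{IC}_{\alpha_0}(\mathbb K)$. By the theorems of Kostant and Lusztig [Lu], the costalk of this sheaf at $x_0$ lies in degrees $2m_i$, where the $m_i$ are the exponents of $G$. The same therefore holds for $\mathcal P$. The exponents are
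$$1,5\quad\text{for }G_2,\qquad\qquad 1,5,7,11\quad\text{for }F_4.$$
In particular,
$$H^{2p}_{x_0}(\mathcal P)=0.\tag{4}$$

We now use the theorem of Yun and Zhu [YZ]. Suppose $p$ does not divide the squared ratio of the root lengths, as is the case here. Then $J=\operatorname{Spec}H_\bullet(\mathrm{Gr},k)$ is the scheme-theoretic centralizer, in the positive Borel subgroup of $G$, of a sum $e=\sum e_i$ of nonzero simple root vectors. The action of $H^\bullet(\mathrm{Gr},k)$ on $H^\bullet(\mathrm{Gr},\mathcal S(V))=V$ is the one induced by $J$.

The group $J$ fixes $e$, so it fixes the restricted power $e^{[p]}$. Thus $e^{[p]}\in\mathfrak g=H^\bullet(\mathrm{Gr},\mathcal P)$ is killed by $H^{>0}(\mathrm{Gr},k)$. It has height $p$, hence cohomological degree $2p$. It is also nonzero:

* For $G_2$, we have $e^{[2]}=[e_1,e_2]\ne0$.
* For $F_4$, there is exactly one root of each height $-11,-10,-9,-8$. The structure constants between successive root vectors lie in $\{\pm1,\pm2\}$. So $(\operatorname{ad}e)^3\ne0$ in characteristic $3$.

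By Lemma 5, $H^{2p}_{x_0}(\mathcal P)\ne0$. This contradicts (4) and proves Theorem C. ∎

### 6.4 An example

Take $G=\mathrm{Spin}_{2n+1}$ with $n\ge2$, and let $p=2$ and $\lambda=2\omega_1$. The variety $\overline{Y_\lambda}$ has one singular point, of type $\mathbb A^{2n}/\{\pm1\}$. Its blow-up has exceptional fibre $\mathbb P^{2n-1}$, with normal bundle $\mathcal O(-2)$. All intersection forms at that point vanish mod $2$, so the direct image of the constant sheaf is indecomposable.

On the other hand, $t(2\omega_1)=\operatorname{ch}T(\omega_1)^{(1)}$ and $\dim T(\omega_1)=2n+2$. Writing $s(\lambda)$ for the orbit sum, we get
$$\operatorname{ch}\mathcal E_\lambda(k)=s(\lambda)+2n,\qquad\operatorname{ch}\mathcal T_\lambda=t(\lambda)=s(\lambda)+2.$$
So the error in the uncorrected formula is unbounded.

The same singularity occurs for $\check G=\mathrm{GSp}_{2n}$, where $2$ is not a torsion prime. Thus [AS, Proposition 5.8 and Corollary 5.9], stated there for non-torsion primes, require $p$ to be good. This does not affect the main theorems of [AS], and neither statement is used above.

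## References

* [AS] P. Achar, P. Sobaje, *Steinberg quotients and Smith–Treumann localization*, arXiv, June 2026.
* [BGMRR] R. Bezrukavnikov, D. Gaitsgory, I. Mirković, S. Riche, L. Rider, *An Iwahori–Whittaker model for the Satake category*, J. Éc. polytech. Math. 6 (2019).
* [BM] T. Braden, R. MacPherson, *From moment graphs to intersection cohomology*, Math. Ann. 321 (2001).
* [Fe] T. Feng, *Smith theory and cyclic base change functoriality*, Forum Math. Pi 12 (2024).
* [Ja] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., AMS, 2003.
* [JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).
* [Ju] D. Juteau, *Cohomology of the minimal nilpotent orbit*, Transform. Groups 13 (2008).
* [Lu] G. Lusztig, *Singularities, character formulas, and a q-analog of weight multiplicities*, Astérisque 101–102 (1983).
* [MR] C. Mautner, S. Riche, *Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirković–Vilonen conjecture*, J. Eur. Math. Soc. 20 (2018).
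* [MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).
* [RW1] S. Riche, G. Williamson, *Smith–Treumann theory and the linkage principle*, Publ. Math. IHÉS 136 (2022).
* [RW2] S. Riche, G. Williamson, *A simple character formula*, Ann. H. Lebesgue 4 (2021).
* [RW3] S. Riche, G. Williamson, *Tilting modules and the p-canonical basis*, Astérisque 397 (2018).
* [Tr] D. Treumann, *Smith theory and geometric Hecke algebras*, Math. Ann. 375 (2019).
* [YZ] Z. Yun, X. Zhu, *Integral homology of loop groups via Langlands dual groups*, Represent. Theory 15 (2011).
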